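\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\cC{\mathcal C}
\def\cB{\mathcal B}
\def\cU{\mathcal U}
\def\fg{\mathfrak g}

\begin{document}
\title{Fubini's theorem in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^n\subset\C\PP^{n+c}$ be an analytic submanifold that contains every
line osculating to order two at a general point. We show that either $X$ is
a complete intersection of $c$ quadrics or, for some $j\ge1$, it is swept out
by complete intersections of $c-j$ quadrics of codimension at most $2j-1$ in
$X$. The coefficient $2$ is optimal. This extends theorems of Fubini ($c=1$)
and of Landsberg and Robles ($c=2$). We also show that, when the second
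fundamental form is general, Fubini's third order condition forces $X$ to be
locally cut out by quadrics up to codimension $(1-\sqrt3/2)n^2+O(n)$, and no
further.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main results}
Let $X^n\subset\PP^{n+c}$ be a connected, locally closed complex submanifold.
Near a point $x$ there are affine coordinates $(w,z)\in\C^n\times\C^c$,
centered at $x$, in which $X$ is a graph
\[
z=f(w)=F_2(w)+F_3(w)+\cdots,
\]
with $F_k$ homogeneous of degree $k$. The components $q^1,\dots,q^c$ of the
second fundamental form $II=F_2$ span a space of quadrics $|II|_x$. The
components of $F_2,\dots,F_k$ generate an ideal $I_{k,x}$. Its zero set
$\cC_{k,x}\subset\PP T_xX$ parametrizes the lines with contact of order $k$ at
$x$, and $\cC_x=\bigcap_k\cC_{k,x}$ parametrizes the lines on $X$ through $x$.
A property holds at a \emph{general} point if it holds on a dense open set.

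Fubini \cite{Fu} proved that a hypersurface with $\cC_{2,x}=\cC_{3,x}$ at
general points is a quadric, provided $II$ has rank at least two. If the rank
is smaller, it is swept out by $\PP^{n-1}$'s. In higher codimension Landsberg
and Robles \cite{LR} formulated the \emph{Fubini hypothesis} as
\begin{equation}\tag{F}
I_{3,x}=I_{2,x}\quad\text{for general }x.
\end{equation}
Their main theorem treats $c=2$, $n>2$. It gives seven possibilities for $X$:
one is an intersection of two quadrics, two are swept out by quadrics of
dimension at least $n-1$, and four are swept out by $\PP^{n-2}$'s.

We treat all $c$ under the set-theoretic hypothesis
\begin{equation}\tag{L}
\cC_{2,x}=\cC_x\quad\text{for general }x.
\end{equation}
This follows from (F), by Lemma \ref{FL}. It is strictly weaker, as the
threefold $z^1=w_1^2$, $z^2=w_2^2+w_1w_3^2$ shows.

Call $II$ \emph{transverse} at $x$ if every irreducible component of the cone
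$\{q^1=\dots=q^c=0\}\subset T_xX$ has a point where $dq^1,\dots,dq^c$ are
independent. Equivalently, the $q^u$ define a reduced complete intersection of
codimension $c$. We say that a variety $Y$ \emph{lies on $X$ at $x$} if $X$
contains an analytic branch of $Y$ at $x$.

\begin{theorem}[Fubini in codimension $c$]\label{main}
Let $X^n\subset\PP^{n+c}$ satisfy {\rm(L)}, for instance let it satisfy
{\rm(F)}. Then one of the following holds.
\begin{enumerate}
\item The Zariski closure of $X$ is a complete intersection of $c$ quadrics.
\item There are integers $1\le j\le c$ and $d\ge n-2j+1$ such that, at a
general point, an irreducible complete intersection of $c-j$ quadrics
$Y^d\subset\PP^{d+c-j}$ lies on $X$.
\end{enumerate}
Case {\rm(1)} holds whenever $II$ is transverse at a general point. In
particular it holds if every nontrivial linear combination of
$q^1,\dots,q^c$ has rank at least $2c$.

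The coefficient $2$ is optimal: for any $\gamma<2$ and any $K$, the dichotomy
is false with the bound $d\ge n-\gamma j-K$, even under {\rm(F)}.
\end{theorem}

For $j=c$ the variety $Y$ is a linear space. For $c=1$ the theorem is Fubini's,
including both his rank condition and the degenerate case. The dichotomy has
content for $n\ge2c$, and the transverse case for $n>c$. For $c=2$ the proof
gives slightly more, namely the three types of \cite{LR} under the weaker
hypothesis.

\begin{corollary}\label{two}
Let $X^n\subset\PP^{n+2}$, $n>2$, satisfy {\rm(L)}. Then the closure of $X$ is
a complete intersection of two quadrics, or $X$ is swept out by quadrics of
dimension at least $n-1$, or by $\PP^{n-2}$'s.
\end{corollary}

If $c\ge n$ and $|II|_x$ is general, there are no asymptotic lines and (L)
says nothing. But (F) is still a strong condition, and we determine
asymptotically how far it characterizes intersections of quadrics. Put
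\[
\alpha=1-\tfrac{\sqrt3}{2}=0.1339\ldots
\]

\begin{theorem}\label{generic}
There is a constant $C$ with the following property. For $n\ge2$ and
$1\le c\le\binom{n+1}2$ there is a dense, Zariski open, $GL_n$-invariant set
$\cU$ of $c$-dimensional spaces of quadrics on $\C^n$ such that:
\begin{enumerate}
\item If $c\le\alpha n^2-Cn$, and $X^n\subset\PP^{n+c}$ satisfies {\rm(F)}
with $|II|_x\in\cU$ at a general point $x$, then near $x$ it is the transverse
intersection of $c$ quadrics.
\item If $c\ge\alpha n^2+2n$, then every $A\in\cU$ equals $|II|_x$ at a point
of some $X^n\subset\PP^{n+c}$ that satisfies {\rm(F)} and is nowhere the
transverse intersection of $c$ quadrics.
\end{enumerate}
\end{theorem}

The failure thus begins well before $c\sim n^2/6$, where (F) becomes vacuous
for general $|II|_x$.

\subsection{Related work and problems}

\subsubsection{The generalized Monge system}
Landsberg \cite{Lci} characterized intersections of quadrics whose second
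fundamental form has no linear syzygies by conditions on $F_3$, $F_4$ and
$F_5$. In \cite{LR} the last two conditions are deduced from the first for
suitable pencils, using normal forms and moving frames; see also the survey
\cite{Lsur}. Proposition \ref{crit} makes this deduction without normal forms,
by a prolongation argument modelled on Cartan's for the fundamental forms. The
algebraic input in the transverse case is the classical description of the
powers of a complete intersection ideal. Li \cite{Li} uses the same input to
study fundamental forms of Euler-symmetric varieties.

\subsubsection{Varieties with many lines}
That (F) implies (L) is noted in \cite{LR}, with a reference to \cite{Lline}.
Segre \cite{Se} and Rogora \cite{Ro} studied varieties with very large
families of lines, and Theorem \ref{main} has the shape of their results.
Ionescu and Russo \cite{IR} recognize complete intersections by their lines
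among smooth projective varieties already known to be cut out by quadrics.
Here $X$ is only a germ, and need not be algebraic in case (2). Our contact
loci are studied by the classical biduality argument, as in \cite{GH}.

\subsubsection{What remains open}
As in \cite{LR}, case (2) is a necessary condition only. The finer description
given there of the fourth, third and fifth items of their list, all of which
are swept out by $\PP^{n-2}$'s, is not generalized here. We do not know whether
$2j-1$ can be lowered to $2j-2$ for $j\ge2$. Nor do we know whether the
equality of sets $\cC_{2,x}=\cC_{3,x}$ suffices for the dichotomy; it does
suffice in the transverse case.

Theorem \ref{generic} leaves a gap of width $O(n)$. A dimension count suggests
that its first assertion holds whenever
\[
c\binom n2\le\binom{\binom{n+1}2-c}{2}.
\]
Equality holds for $(n,c)=(2,1)$ and $(3,2)$, the basic cases of \cite{Fu} and
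\cite{LR}. This is a maximal rank problem for general forms, akin to those of
\cite{HL,BDL}.

\subsection{Outline of the proofs}
In \S\ref{sec:osc} we observe that under (F) all quadratic polynomials satisfy
one linear third order differential equation on $X$. When $II$ is transverse,
a solution vanishing to order five is zero, and this produces the quadrics
containing $X$.

In \S\ref{sec:deg} we give each subvariety of $X$ the score ``dimension minus
twice the codimension in its span''. If $II$ is not transverse, some
hyperplanes are tangent along entire lines, and their contact loci lead to a
subvariety of higher score. A linear section of maximal score inherits (L) and
must have transverse second fundamental form, so \S\ref{sec:osc} applies to it.

In \S\ref{sec:gen} we check the criterion of \S\ref{sec:osc} for general
quadrics, adding two variables at a time.

\section{Osculating quadrics}\label{sec:osc}

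Fix a graph $z=f(w)$ and put $T=\C^n$. Write $D^kf(w)$ for the form
$v\mapsto\partial_v^kf(w)$. Subtracting from $z$ the $1$-jet of $f$ at $w$ is
an affine change of coordinates, so $D^kf(w)/k!$ is the form $F_k$ at the
point over $w$. Let $A_w\subset S^2T^*$ be spanned by the components of
$D^2f(w)$. Then (F) reads
\begin{equation}\label{fub}
D^3f^u(w)\in T^*\cdot A_w,\qquad 1\le u\le c.
\end{equation}

\begin{lemma}\label{FL}
{\rm(F)} implies {\rm(L)}.
\end{lemma}
\begin{proof}
Near a general point $\dim T^*\cdot A_w$ is constant. So
$\partial_v^3f(w)=\rho_w(v)\,\partial_v^2f(w)$ for a matrix $\rho_w(v)$ that is
holomorphic in $w$ and linear in $v$. The function $g(s)=\partial_v^2f(w+sv)$
then solves a homogeneous linear differential equation. If $g(0)=0$, then
$g\equiv0$ and $f$ is affine along the line.
\end{proof}

\subsection{A criterion}
For $A\subset S^2T^*$ and $k\ge3$, let $\fg_k(A)$ be the space of forms of
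degree $k$ all of whose partial derivatives of order $k-3$ lie in
$T^*\cdot A$. Let $A^2\subset\fg_4(A)$ be the span of the products of two
elements of $A$. Note that $\fg_5(A)=0$ implies $\fg_k(A)=0$ for all $k\ge5$.

\begin{proposition}\label{crit}
Suppose that \eqref{fub} holds and $\dim T^*\cdot A_w$ is constant for $w$
near $0$. Suppose also that $\fg_4(A_0)=A_0^2$ and $\fg_5(A_0)=0$. Then $X$
satisfies equations
\begin{equation}\label{eqs}
z^u=q^u(w)+\rho^u(w,z)+\sigma^u(z),\qquad 1\le u\le c,
\end{equation}
with $\rho^u$ bilinear and $\sigma^u$ quadratic.
\end{proposition}
\begin{proof}
Let $\mathcal S$ be the vector space of germs $s$ at $0$ such that
$D^3s(w)\in T^*\cdot A_w$ for all $w$ near $0$. If $a,b$ are restrictions to
$X$ of affine functions, then $D^2a,D^2b\in A_w$ and
$D^3a,D^3b\in T^*\cdot A_w$. By the Leibniz rule $ab\in\mathcal S$. So every
polynomial of degree at most two restricts to an element of $\mathcal S$.

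Let $s\in\mathcal S$ have lowest order term $P$, of degree $k\ge3$. We have
$\epsilon^{3-k}D^3s(\epsilon w)\in T^*\cdot A_{\epsilon w}$, and these spaces
vary continuously. Letting $\epsilon\to0$ gives $D^3P(w)\in T^*\cdot A_0$ for
all $w$. Since $\partial_v^3P(w)$ is a nonzero constant multiple of
$\partial_w^{k-3}P(v)$, this says that $P\in\fg_k(A_0)$.

By \eqref{fub} we can choose $\rho^u$ with $F_3^u=\rho^u(w,q(w))$. Then
$z^u-q^u(w)-\rho^u(w,z)$ restricts to an element of $\mathcal S$ of order at
least four. Its quartic term lies in $A_0^2$, so it is $\sigma^u(q(w))$ for
some $\sigma^u$. Subtracting $\sigma^u(z)$ leaves an element of $\mathcal S$ of
order at least five, which must vanish.
\end{proof}

\subsection{The transverse case}
Let $\hat\cC_x=\{q=0\}\subset T_xX$. Let $\cB_x\subset\hat\cC_x$ be the subcone
of those $v$ for which $II(v,\cdot):T_xX\to\C^c$ is not onto. All components of
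$\hat\cC_x$ have dimension at least $n-c$, so
\begin{equation}\label{trans}
II\text{ is transverse at }x\iff\dim\cB_x<n-c.
\end{equation}
In particular transversality is an open condition. The cone $\cB_x$ lies in
the union of the kernels of the nontrivial combinations of the $q^u$. If these
all have rank at least $2c$, then $\dim\cB_x\le(n-2c)+(c-1)$ and $II$ is
transverse.

\begin{proposition}\label{red}
Suppose that $II$ is transverse at $x$, and that $\cC_{2,y}=\cC_{3,y}$ as sets
for all $y$ near $x$. Then the Zariski closure of $X$ is a complete
intersection of $c$ quadrics.
\end{proposition}
\begin{proof}
For $y$ near $x$ the ideal $I_{2,y}$ is a generically reduced complete
intersection, hence radical. So \eqref{fub} holds, and
$\dim T^*\cdot A_w=nc$.

Let $I=I_{2,x}$ and $P\in\fg_k(A_0)$. By Euler's formula, all derivatives of
$P$ of order at most $k-3$ vanish on $\hat\cC_x$. Thus $P\in I^{k-2}$ locally
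at each point of $\hat\cC_x\setminus\cB_x$. Powers of a complete intersection
ideal are unmixed, so $P\in I^{k-2}$. For $k=4$ this gives $P\in A_0^2$, and
for $k=5$ it gives $P=0$. By Proposition \ref{crit}, $X$ lies on the quadrics
\eqref{eqs}.

It remains to see that these generate a prime ideal. Homogenize with a
variable $w_0$, and give $w_0,w,z$ the weights $0,1,2$. The initial forms of
the quadrics are $w_0z^u-q^u(w)$. Together with $w_0$ they form a regular
sequence. So $w_0$ is not a zero divisor modulo the initial forms, and their
quotient ring embeds in the domain $\C[w_0^{\pm1},w]$. Being a regular
sequence, the initial forms generate the initial ideal. An ideal whose initial
ideal is prime is itself prime.
\end{proof}

\section{The degenerate cases}\label{sec:deg}

For a submanifold $Y$ of a linear space $\Pi$, put
\[
\nu(Y,\Pi)=\dim Y-2(\dim\Pi-\dim Y).
\]

\subsection{Hyperplanes tangent along lines}
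Let $Y^d\subset\C^{d+a}$ be a submanifold. A \emph{ruling} of $Y$ is a
connected submanifold $Z\subset Y\times\C^{d+a}$ such that $Z\to Y$ is a
submersion and $Z$ is invariant under the local flow
\[
\Phi_s(y,v)=(y+sv,v).
\]
For $(y,v)\in Z$ we then have $v\in T_yY$ and $II_y(v,v)=0$. We allow $v=0$.
Let $p$ be the fiber dimension of $Z\to Y$. Let $\kappa$ be the generic corank
on $Z$ of the map $II_y(v,\cdot):T_yY\to\C^{d+a}/T_yY$.

\begin{lemma}\label{descent}
If $Y$ has a ruling with invariants $p,\kappa$, then there are a submanifold
$Y'\subset Y$ and an affine subspace $\Pi'\supset Y'$ with
$\nu(Y',\Pi')\ge p+\kappa-a$.
\end{lemma}
\begin{proof}
We use induction on $a$. Shrink $Z$ so that the corank is constant. The
tangent space at $v$ to a fiber of $Z\to Y$ lies in the kernel of
$II_y(v,\cdot)$. So if $\kappa=0$, which includes the case $a=0$, then
$p\le d-a$ and we may take $Y'=Y$.

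Suppose $\kappa>0$. Let $L(y,v)\subset\C^{d+a}$ be the span of all $\dot y$ and
$\dot v$ with $(\dot y,\dot v)\in T_{(y,v)}Z$. The vectors $\dot y$ fill
$T_yY$, and $\dot v\equiv II_y(v,\dot y)$ modulo $T_yY$. Hence $L(y,v)$
contains $T_yY$ and has codimension $\kappa$. The differential of $\Phi_s$ is
$(\dot y,\dot v)\mapsto(\dot y+s\dot v,\dot v)$, so $L$ is constant along the
flow. Since $v\in L(y,v)$, the affine space $y+L(y,v)$ is constant along the
flow too.

Let $J$ be the set of triples $(y,v,h)$, where $(y,v)\in Z$ and $h$ is an
affine function vanishing on $y+L(y,v)$. It is a vector bundle of rank $\kappa$
over $Z$, invariant under the local flow $(y,v,h)\mapsto(y+sv,v,h)$. Replace
$J$ by a small open subset on which the maps to $(y,h)$ and to $h$ have
constant rank, and call their images $\Xi$ and $H$. These are manifolds, and
\[
J\to\Xi,\qquad \Xi\to Y,\qquad \Xi\to H
\]
are submersions. Write $\dim\Xi=d+t$ and $\dim H=r$. Then $t\ge\kappa\ge1$.

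Fix $h\in H$. The fiber of $\Xi\to H$ is a submanifold $Y_h\subset Y$ of
dimension $d+t-r$. On $\Xi$ we have $h(y)=0$ and $dh|_{T_yY}=0$.
Differentiating the first equation and using the second gives
\[
\dot h(y)=0\qquad\text{for all }y\in Y_h,\ \dot h\in T_hH.
\]
So $Y_h$ lies in the common zero set $\Pi$ of $T_hH$, an affine space of
dimension $d+a-r$. Its codimension in $\Pi$ is $a'=a-t$.

The fiber $J_h$ of $J\to H$ is invariant under the flow. It maps submersively
to $Y_h$ with fibers of dimension $p'=\dim J-\dim\Xi=p+\kappa-t$. So a
component of $J_h$ is a ruling of $Y_h\subset\Pi$. As $a'<a$, induction gives
$Y'\subset Y_h$ with $\nu(Y',\Pi')\ge p'-a'=p+\kappa-a$.
\end{proof}

\begin{lemma}\label{ruling}
Let $Y^d\subset\C^{d+a}$ satisfy $\cC_{2,y}=\cC_y$ at every point, and suppose
that $II$ is nowhere transverse. Then some open subset of
$\hat\cC=\bigcup_y\hat\cC_y$ is a ruling with $p\ge d-a$ and $\kappa\ge1$. In
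particular $Y$ has a submanifold with $\nu(Y',\Pi')>d-2a$.
\end{lemma}
\begin{proof}
Write the analytic set $\cB=\bigcup_y\cB_y$ as a countable union of connected
manifolds on which the projection to $Y$ has constant rank. Those of rank less
than $d$ have images of measure zero. By \eqref{trans} every $\cB_y$ has
dimension at least $d-a$. So one of these manifolds maps submersively to $Y$
and has dimension at least $2d-a$. Let $Z$ be an irreducible component of
$\hat\cC$ containing it.

If $Z\not\subset\cB$, then $\dim Z=2d-a$ and $\dim Z\cap\cB<2d-a$, a
contradiction. So $Z\subset\cB$. Also $Z\to Y$ is generically submersive, with
fibers of dimension at least $d-a$. By hypothesis the local flow $\Phi_s$
preserves $\hat\cC$, hence also its smooth locus. So a neighborhood of a
general point of $Z$ is the required ruling. The last assertion follows from
Lemma \ref{descent}.
\end{proof}

\subsection{Proof of the dichotomy}\label{proofmain}
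Let $\Sigma_{d,e}$ be the set of $x\in X$ lying on a linear space $\Pi$ of
dimension $e$ with $\dim_x(X\cap\Pi)\ge d$. The pairs $(x,\Pi)$ with this
property form an analytic set, by semicontinuity of fiber dimension. The
Grassmannian is compact, so $\Sigma_{d,e}$ is a closed analytic subset of $X$
by Remmert's theorem. Put
\[
\nu_0=\max\{3d-2e:\ \Sigma_{d,e}=X\}.
\]
Let $X^\circ$ be a dense open set on which $\cC_{2,x}=\cC_x$ and which misses
every $\Sigma_{d,e}\ne X$. Then
\begin{equation}\label{max}
\nu(Y',\Pi')\le\nu_0\quad\text{for every submanifold }Y'\subset X^\circ\cap\Pi'.
\end{equation}

If $II$ is transverse at some point of $X^\circ$, Proposition \ref{red} gives
case (1). Otherwise Lemma \ref{ruling} gives $\nu_0\ge n-2c+1$. Choose $(d,e)$
with $\Sigma_{d,e}=X$ and $3d-2e=\nu_0$, and put $j=c-(e-d)\le c$. The
inequality for $\nu_0$ becomes $d\ge n-2j+1$. Since $d\le n$, it forces
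$j\ge1$.

Let $x\in X^\circ$. By \eqref{max} there are a linear space $\Pi$ of dimension
$e$ and a branch $Y$ of $X^\circ\cap\Pi$ at $x$ of dimension exactly $d$. Let
$Y^\circ\subset Y$ be the set of smooth points lying on no other branch. A line
with contact of order two with $Y^\circ$ at $y$ lies in $\Pi$, and it has
contact of order two with $X$. Near $y$ it therefore lies in $X\cap\Pi$, which
equals $Y^\circ$ there. So $Y^\circ$ satisfies $\cC_{2,y}=\cC_y$ at every
point.

If $e=d$, then $Y$ is open in $\Pi$ and we are done. Otherwise, since
$\nu(Y^\circ,\Pi)=\nu_0$, Lemma \ref{ruling} and \eqref{max} show that the
second fundamental form of $Y^\circ\subset\Pi$ is transverse somewhere. By
Proposition \ref{red}, the Zariski closure of $Y$ is a complete intersection of
$e-d=c-j$ quadrics in $\Pi$. This is case (2). \qed

\subsection{Optimality}
Fix $k\ge2$ and put $h=2k-2$. Let $x=(x_{i\lambda})$ be a $k\times h$ matrix
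and $y=(y_{\lambda l})$ an $h\times k$ matrix. Let $X$ be the graph of the
matrix product, $z=xy$. Then $n=4k(k-1)$ and $c=k^2$. Since $D^3f=0$, (F)
holds. At every point $|II|$ is spanned by the quadrics
$q_{il}=\sum_\lambda x_{i\lambda}y_{\lambda l}$.

Case (1) fails. Indeed, the pairs for which $\ker x=\operatorname{im}y$ has
dimension $k-1$ depend on $(k-1)^2+2k(k-1)=n-c+1$ parameters. So the $c$
independent quadrics $w_0z_{il}-q_{il}$, which contain $X$, also contain an
$n$-dimensional subvariety of the hyperplane $w_0=0$.

Suppose that $Y^d\subset X$ has codimension $c-j$ in a linear space, $j\ge1$.
Then at least $j$ independent members of $|II|$ vanish on a tangent space of
$Y$, a subspace of codimension $r=n-d$. The torus scaling $x_{i\lambda}$ by
$s_it_\lambda$ and $y_{\lambda l}$ by $t_\lambda^{-1}s'_l$ acts with distinct
weights on the variables, and with distinct weights on the $q_{il}$. By Borel's
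fixed point theorem we may therefore assume that $j$ of the $q_{il}$ vanish
when $r$ of the variables are set to zero. These quadrics involve $jh$ distinct
monomials, and each variable occurs in at most $k$ of them. Thus
\[
r\ge jh/k=(2-2/k)j.
\]
Also $r\ge h$, since the $h$ monomials of one $q_{il}$ have no common
variables. For $\gamma<2$ and $k$ large, these two inequalities give
$r>\gamma j+K$. This completes the proof of Theorem \ref{main}.

\subsection{Proof of Corollary \ref{two}}
Keep the notation of \S\ref{proofmain}. We may assume that $II$ is nowhere
transverse on $X^\circ$, so $\nu_0\ge n-3$. If $\nu_0\ge n-2$, then $Y$ is a
quadric of dimension $n$ or a linear space of dimension at least $n-2$.

Let $\nu_0=n-3$. By \eqref{max} and (L), no $\hat\cC_x$ with $x\in X^\circ$
contains a linear space of codimension two. By Lemma \ref{descent}, the ruling
of Lemma \ref{ruling} has $p=n-2$ and $\kappa=1$. At the points $x$ it covers,
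the two quadrics therefore define a complete intersection of degree four with a
multiple nonlinear component. This must be twice an irreducible quadric in a
hyperplane $\{l=0\}$. Some member $ll'$ of the pencil vanishes on that
hyperplane. Here $l'$ is proportional to $l$, since otherwise $\{l'=0\}$ would
contain another component.

So in the proof of Lemma \ref{descent}, $h$ is determined up to scale by $x$,
and $t=1$. Thus $Y_h$ is a hypersurface in $\Pi$. Its tangent space contains an
open piece of the quadric cone, so $\dim Y_h\ge n-1$. The $Y_h$ fill an open
subset of $X$. Hence $\Sigma_{n-1,n}=X$, and we may take $(d,j)=(n-1,1)$. \qed

\section{General second fundamental forms}\label{sec:gen}

\subsection{Tight spaces of quadrics}
Let $q^1,\dots,q^c$ be a basis of $A\subset S^2T^*$. A \emph{relation} is an
identity
\[
\sum_uq^u\beta_u=dP,
\]
where $P$ is a quartic and the $\beta_u$ are one-forms with linear
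coefficients. It is \emph{trivial} if $P=\sum\sigma_{uv}q^uq^v$ and
$\beta_u=2\sum_v\sigma_{uv}dq^v$ for a symmetric matrix $\sigma$. Call $A$
\emph{tight} if all relations are trivial. The trivial relations always form a
space of dimension $\binom{c+1}2$, so tightness is a Zariski open condition. It
passes to subspaces, because $\beta_u=0$ in a trivial relation forces
$\sigma_{uv}=0$ for all $v$.

\begin{lemma}\label{tight}
If $n\ge2$ and $A$ is tight, then $A$ has no linear syzygies, $\fg_4(A)=A^2$
and $\fg_5(A)=0$.
\end{lemma}
\begin{proof}
The equality $\fg_4(A)=A^2$ is immediate. Note that in a trivial relation every
$\beta_u$ is closed. Below, $l$, $l_u$ and $l_{uv}$ are linear forms, and $l$
is arbitrary.

A syzygy $\sum q^ul_u=0$ gives a relation with $\beta_u=l_u\,dl$. Hence
$dl_u\wedge dl=0$ for all $l$, and $l_u=0$.

Next suppose that $\sum q^udl_u$ is closed. It is then $dR$, where
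$3R=\sum q^ul_u$, and
\[
d(lR)=\sum q^u\bigl(l\,dl_u+\tfrac13l_u\,dl\bigr).
\]
Again $dl\wedge dl_u=0$ for all $l$, so $l_u=0$.

Finally, if $P\in\fg_5(A)$, then $dP=\sum q^uq^vdl_{uv}$ with $l_{uv}=l_{vu}$.
Differentiating gives $\sum_uq^u\sum_vdq^v\wedge dl_{uv}=0$. There are no
linear syzygies, so each $\sum_vq^vdl_{uv}$ is closed. Hence $l_{uv}=0$.
\end{proof}

We will use the following standard incidence count.

\begin{lemma}\label{inc}
Let $U\otimes\Lambda\to W$ be linear, and suppose that
$\dim(U\cdot D)\ge(c+\dim\Lambda)\dim D$ for every subspace $D\subset\Lambda$.
Then $A\otimes\Lambda\to W$ is injective for a general $c$-dimensional
$A\subset U$.
\end{lemma}
\begin{proof}
For $\delta>0$, the tuples $(\beta_u)\in\Lambda^c$ whose span $D$ has dimension
$\delta$ form a variety of dimension $\delta(c+\dim\Lambda-\delta)$. For each
of them, the equation $\sum q^u\beta_u=0$ imposes
$\dim(U\cdot D)\ge\delta(c+\dim\Lambda)$ linear conditions on $(q^u)\in U^c$.
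So a general $(q^u)$ satisfies no such equation.
\end{proof}

\subsection{Adding two variables}
Let $E$ have basis $x_1,\dots,x_n$, and let $\dim G=2$. Put
\[
\xi=4\alpha=4-2\sqrt3,\qquad \eta=1-\xi=2\sqrt3-3,\qquad b=\lfloor\xi n\rfloor.
\]
Choose pairwise independent $y_1,\dots,y_b\in G$, and put $y_i=0$ for $i>b$.
Call an index $i$ \emph{marked} if $i\le b$ and \emph{free} otherwise. Let
$B\subset S^2(E\oplus G)$ be spanned by the quadrics $p_i=x_iy_i$, $i\le b$.
Comparing coefficients of the monomials in the $x_i$ shows that $B$ has no
linear syzygies.

Give $G$ and $dG$ weight one, and $E$ and $dE$ weight zero. Let $\Omega$ be the
space of one-forms of weight one with cubic coefficients. Define
\begin{gather*}
M=\bigoplus_{i<k}x_ix_k\,G/\langle y_i,y_k\rangle,\qquad
\Lambda=(G\,dE\oplus E\,dG)/dB,\\
W=\Omega/\bigl(d(S^3E\cdot G)+B\cdot E\,dE\bigr).
\end{gather*}
Thus $M$ is the quotient of $S^2E\cdot G$ by $B\cdot E$ and the spaces
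$x_i^2G$. Multiplication defines maps $S^2E\otimes G\to M$ and
$S^2E\otimes\Lambda\to W$. The second is well defined because
$q\,dp=d(qp)-p\,dq$.

\begin{lemma}\label{step}
Let $A\subset S^2E$ be tight, and suppose that $A\otimes G\to M$ and
$A\otimes\Lambda\to W$ are injective. Then $A\oplus B$ is tight.
\end{lemma}
\begin{proof}
It suffices to consider a relation $\sum q^u\beta_u+\sum p_i\gamma_i=dP$ that
is homogeneous for the weight. If $P$ and the $\beta_u$ vanish, so do the
$\gamma_i$, since $B$ has no linear syzygies.

\emph{Weight $0$.} This is a relation for $A$, hence trivial.

\emph{Weight $1$.} Here $\gamma_i\in E\,dE$, so $\sum q^u\beta_u=0$ in $W$.
Hence $\beta_u\in dB$, and after subtracting a trivial relation $\beta_u=0$.
Then $dP$ has no $dG$ terms. As $P$ is linear in $G$, it vanishes.

\emph{Weight $2$.} Here $\beta_u\in G\,dG$ and
$P=\sum_{i\le k}x_ix_kg_{ik}$, with $g_{ik}\in S^2G$. The $dE$ terms show that
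$g_{ik}\in y_iG\cap y_kG$. For $i\ne k$ it is thus a multiple of $y_iy_k$.
Subtracting a trivial relation, we may assume $P=\sum x_i^2g_{ii}$. The
coefficients of the $dG$ terms, read in $M$, now give $\beta_u=0$. Then both
partial derivatives of $g_{ii}$ are multiples of $y_i$. So
$g_{ii}\in\C y_i^2$, and the relation is trivial.

\emph{Weights $3$ and $4$.} Here $\beta_u=0$ and $\gamma_i\in G\,dG$. In weight
$3$, $P$ is linear in $E$ and $dP$ has no $dE$ terms, so $P=0$. In weight $4$,
$dP=0$.
\end{proof}

\begin{lemma}\label{expand}
There is a constant $C_0$ such that, for $c\le\alpha n^2-C_0n$ and a general
$c$-dimensional $A\subset S^2E$, both maps in Lemma \ref{step} are injective.
\end{lemma}
\begin{proof}
We have $\dim\Lambda\le4n$. By Lemma \ref{inc} it suffices to prove
\begin{equation}\label{exp}
\dim(S^2E\cdot D)\ge(\alpha n^2-O(n))\dim D
\end{equation}
for all subspaces $D$ of $G$ and of $\Lambda$, with an absolute implied
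constant.

The space $M$ has dimension $(n-b)(n-1)=\eta n^2+O(n)$, and it equals
$S^2E\cdot G$. A line $D\subset G$ contains at most one marked $y_i$, so
$\dim(S^2E\cdot D)\ge\frac12\dim M-n$. As $\eta/2>\alpha$, this proves
\eqref{exp} for $G$.

The torus scaling the $x_i$ preserves $B$. Its weight spaces in $\Lambda$ are
\[
\Lambda_i=G\oplus G/\langle y_i\rangle,\qquad
(\psi,\mu)\leftrightarrow\psi\,dx_i-d(x_i\mu).
\]
By semicontinuity and Borel's fixed point theorem we may assume that
$D=\bigoplus D_i$ with $D_i\subset\Lambda_i$. Put $d_i=\dim D_i$. For $i$ free,
let $d_i'$ and $d_i''$ be the dimensions of the kernel and the image of the map
$\psi-\mu:D_i\to G$.

Let $i,k,l$ be distinct. In the summand $W_{ikl}$ of $W$ of torus weight
$x_ix_kx_l$, the $dG$ terms are removed by a unique exact form. Taking the
coefficients of $dx_i,dx_k,dx_l$, which we call \emph{slots}, gives
\[
W_{ikl}=G/\langle y_k,y_l\rangle\oplus G/\langle y_i,y_l\rangle
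\oplus G/\langle y_i,y_k\rangle .
\]
Multiplication by $x_kx_l$ is the map $m_i:\Lambda_i\to W_{ikl}$ that puts
$\psi$ in slot $i$ and $\mu$ in each of the other two slots. Hence
\[
\dim(S^2E\cdot D)\ge\sum_{\{i,k,l\}}\delta_{ikl},\qquad
\delta_{ikl}=\dim(m_iD_i+m_kD_k+m_lD_l).
\]
We bound $\delta=\delta_{ikl}$ for three types of triples.

\smallskip
\emph{Case (i): $i,k,l$ free.} The map $m_i$ is injective. The difference of
slots $k$ and $l$ kills its image, and sends $m_k(\psi,\mu)$ to $\psi-\mu$. So
$\delta\ge d_i+d_k''$. Averaging over the orderings of the triple,
\[
\delta\ge\tfrac13(d_i'+d_k'+d_l')+\tfrac23(d_i''+d_k''+d_l'').
\]

\emph{Case (ii): $i,k$ free, $l$ marked.} The map $m_l$ is injective. The
difference of slots $i$ and $k$ kills its image, and sends $m_i(\psi,\mu)$ to
$\psi-\mu$ modulo $y_l$. A subspace of $G$ other than $\langle y_l\rangle$
keeps at least half its dimension modulo $y_l$. Arguing in the same way for $k$
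and averaging,
\[
\delta\ge d_l+\tfrac14(d_i''+d_k'').
\]
Here the term $d_i''$ must be omitted if $(\psi-\mu)(D_i)=\langle y_l\rangle$,
and likewise for $k$. For given $i$ this happens for at most one $l$.

\emph{Case (iii): $i$ free, $k,l$ marked.} Slot $i$ is zero, and slots $k$ and
$l$ are one-dimensional. The map $m_i$ is injective on $\{\psi=\mu\}$, so
$\delta\ge d_i'$. We claim that also
\[
\delta\ge\tfrac13(d_k+d_l),
\]
where $d_k$ is omitted if $D_k\cap(G\oplus0)$ is the line spanned by $(y_l,0)$,
and likewise for $l$. For given $k$ this happens for at most one $l$.

The kernel of $m_k$ is spanned by $(y_l,0)$. So if $d_k$ is not omitted, either
$m_k$ is injective on $D_k$ or $D_k\supset G\oplus0$. In particular
$m_kD_k\ne0$ when $d_k>0$. This proves the claim when the sum of the retained
terms is at most $3$. Otherwise both terms are retained, as $d_k,d_l\le3$, and
it suffices to show $\delta=2$. If neither $m_kD_k$ nor $m_lD_l$ has dimension
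two, then $d_k=d_l=2$ and both spaces are $G\oplus0$. Their images are then
slots $k$ and $l$, so $\delta=2$ in this case too.

\smallskip
In Case (iii), combine the two bounds with weights $\theta=(1+\sqrt3)/4$ and
$1-\theta$. Now sum over all triples. The omissions cost each term only $O(n)$
triples. Up to $O(n)$, the coefficients of $d_i''$, of $d_i'$, and of a marked
$d_l$ are $n^2$ times
\[
\frac{\eta^2}3+\frac{\xi\eta}4,\qquad
\frac{\eta^2}6+\frac{\theta\xi^2}2,\qquad
\frac{\eta^2}2+\frac{(1-\theta)\xi\eta}3,
\]
respectively. Since $\xi^2=28-16\sqrt3$, $\xi\eta=14\sqrt3-24$ and
$\eta^2=21-12\sqrt3$, all three numbers equal $1-\sqrt3/2$. This proves
\eqref{exp}.
\end{proof}

\subsection{Proof of Theorem \ref{generic}(1)}
Let $C=\max(C_0,2)$ and $c_n=\max(0,\lfloor\alpha n^2-Cn\rfloor)$. We claim
that a general space of $c_n$ quadrics in $n$ variables is tight. This is clear
for $n=1,2$, where $c_n=0$. Suppose it holds for $n$. Lemmas \ref{step} and
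\ref{expand} then give a tight space of dimension $c_n+\lfloor4\alpha n\rfloor$
in $n+2$ variables; if $c_n=0$ the injectivity conditions are vacuous. This
dimension is at least $c_{n+2}$, because $C\ge2$. Tightness is open and passes
to subspaces, so the claim follows.

Take $\cU$ to be the set of tight spaces. Lemma \ref{tight} and Proposition
\ref{crit} give the equations \eqref{eqs}, which meet transversally at $x$.
\qed

\subsection{Proof of Theorem \ref{generic}(2)}
By the theorem of Hochster and Laksov \cite{HL}, a general $c$-dimensional
$A\subset S^2T^*$ satisfies
\[
\dim T^*\cdot A=\min\Bigl(nc,\binom{n+2}3\Bigr).
\]
Let $\cU$ be the set where this holds, and let $q^1,\dots,q^c$ be a basis of
$A\in\cU$. If $nc\ge\binom{n+2}3$, then \eqref{fub} holds near $0$ for every
$f$ with $F_2=q$, and we take $f$ transcendental.

Otherwise $A$ has no linear syzygies. Put $A'=\langle q^1,\dots,q^{c-1}\rangle$
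and $m=\binom{n+1}2$. Counting the equations that define $\fg_4(A')$,
\[
\dim\fg_4(A')\ge\binom{n+3}4-n\left(\binom{n+2}3-n(c-1)\right)
=n^2(c-1)-\binom m2 .
\]
We claim that this exceeds $\binom{c+1}2$. The difference is increasing in $c$
for $c\le m$, so it suffices to evaluate it at $c=\alpha n^2+2n$. Use
$\alpha-\alpha^2/2=1/8$, $\binom m2\le n^4/8+n^3/4$ and
$2n\le c\le m\le\frac34n^2$. The difference is then at least
\[
2(1-\alpha)n^3-\tfrac34n^3-\tfrac14n^3-\tfrac{11}8n^2,
\]
which is positive for $n\ge2$. So there is a quartic
$P\in\fg_4(A')\setminus A^2$. Define $X$ by
\[
z^u=q^u(w)\quad(u<c),\qquad z^c=q^c(w)+P(w).
\]
Then $A_0=A$, $A'\subset A_w$ and $D^3P(w)\in T^*\cdot A'$ for all $w$. So
$X$ satisfies (F).

Suppose $X$ is the transverse intersection of $c$ quadrics near a point $x$. In
the coordinates adapted to $x$ as in \S\ref{sec:osc}, the function $z^c$ is
then, on $X$, a linear combination of the products $w_iw_k$, $w_iz^u$ and
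$z^uz^v$. At $x=0$ these products are linearly independent modulo terms of
order five. Indeed, $A$ has no linear syzygies, and the derivatives of a
quadratic relation among the $q^u$ would be such syzygies. So membership in
their span modulo terms of order five is a closed condition on $x$ near $0$. At
$x=0$ the quartic terms would give $P\in A^2$. Hence the condition fails on a
neighborhood of $0$, and we replace $X$ by that neighborhood. \qed

\end{document}
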